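\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{defi}[coro]{Definition}
\newtheorem{ques}{Question}
\newtheorem{clai}{Claim}

\def\ZZ{{\mathbb Z}}
\def\cB{{\cal B}} \def\cO{{\cal O}} \def\cR{{\cal R}}
\def\cU{{\cal U}} \def\cV{{\cal V}}
\def\Diff{\mathrm{Diff}^1(M)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\def\mm{\mathbf{m}}

\title{Volume hyperbolicity and the basins of sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $C^1$-generic diffeomorphisms, a lack of volume hyperbolicity is known to
produce sinks, but the known constructions do not tell which orbits converge to them.
We prove that, for a $C^1$-generic diffeomorphism of a closed manifold of any
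dimension, every point satisfies the following alternative: either it lies in the
closure of the basins of the sinks, or all the ergodic measures on its
$\omega$-limit set expand the volume along a dominating bundle.
As a corollary, a generic orbit never converges to a Cantor set. In particular,
the basins of the adding machines found in wild dynamics form a nowhere dense set.

The main tool is a perturbation result, valid for every $C^1$-diffeomorphism, which
creates a sink near an ergodic measure and connects a prescribed orbit to it.
It relies on a version of the ergodic closing lemma which controls the distances
between the points of the periodic orbit.
\end{abstract}

{\footnotesize{2020 \emph{Mathematics Subject Classification}: 37C20; 37C70, 37D25, 37D30.}

\emph{Key words and phrases}: Wild dynamics, volume hyperbolicity, quasi-attractor,
sink, connecting lemma.}

\section{Introduction}
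\subsection{Background}

Where do most orbits of most diffeomorphisms go? Thom expected that they go to
attractors (see \cite{Hu,BLY}). In the $C^1$-topology, the general answer known
today is weaker: for a generic diffeomorphism, the $\omega$-limit set of a generic
point is a \emph{quasi-attractor}, that is, a chain recurrence class with a basis of
attracting neighborhoods \cite{MP,BC}. Wild diffeomorphisms provide two kinds of
quasi-attractors which are not attractors.

\begin{itemize}
\item Bonatti, Li and Yang \cite{BLY}, and then Bonatti and Shinohara \cite{BS},
built locally generic diffeomorphisms with no attractor at all. Their
quasi-attractors carry a dominating bundle along which the volume is expanded, and
they attract a residual set of points.
\item Bonatti and D\'\i az \cite{BD} built locally generic diffeomorphisms with
uncountably many quasi-attractors which are adding machines. These carry no such
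bundle, and they are accumulated by sinks.
\end{itemize}

The adding machines of \cite{BD} are also quasi-repellers, so they attract nothing.
This is a feature of that construction, and one may ask whether other
quasi-attractors of the second kind attract a large set. This is part of the
problem, discussed in \cite[Section 6]{BLY}, of finding a notion of attractor
which accounts for generic orbits.

It is well understood that sinks appear when no dominating bundle expands the
volume. This was proved for homoclinic classes in \cite{BDP}; for periodic orbits,
chain recurrence classes and ergodic measures, see \cite{BGV,ABC1,ABC2,BB}.
However, these sinks are obtained by changing the derivative along a periodic
orbit. Their basins have no controlled size, and a given orbit may miss all of them.
For Lyapunov stable homoclinic classes, Potrie \cite{Po} overcame this difficulty
by using the invariant manifolds of the periodic orbits of the class.
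When the limit set has no periodic orbit, one has to create the periodic orbit and
the connection together, and each of the two perturbations tends to destroy the
effect of the other.

Much more is known far from homoclinic tangencies, where the quasi-attractors of
generic diffeomorphisms are homoclinic classes (see \cite{C}, and \cite{CPS} for
their finiteness). The absence of aperiodic classes in that setting \cite{YY}, and
the density of hyperbolicity on surfaces \cite{An}, have recently been announced.
We use neither announcement.

\smallskip

The aim of this paper is to show, with no assumption on the dimension or on
tangencies, that the sinks do capture the orbits. Outside the closure of their
basins, the volume expansion seen in \cite{BLY,BS} is present on every ergodic
measure that the orbits approach.

\subsection{Statement of the result}

Let $M$ be a closed Riemannian manifold of dimension $d$ and $f\in\Diff$. For a
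linear map $A$ we write $\mm(A)=\min_{|v|=1}|Av|$. An invariant splitting
$E\oplus F$ with constant dimensions, over an invariant compact set, is
\emph{$N$-dominated} if at every point
$$\|Df^n|_E\|\leq \tfrac12\,\mm(Df^n|_F)\quad\mbox{for every } n\geq N.$$
We allow the \emph{trivial} splitting $E=\{0\}$, but we require $F\neq\{0\}$.

\begin{defi}
An ergodic probability measure $\mu$ is \emph{$N$-volume expanding} if there is an
$N$-dominated splitting $TM|_{\supp\mu}=E\oplus F$ such that
$$\int\log|\det (Df|_F)|\,d\mu\geq 1/N.$$
It is \emph{volume expanding} if this holds for some $N\geq 1$.
\end{defi}

This is the half of volume hyperbolicity which forbids sinks. In this paper a
\emph{sink} is a hyperbolic attracting periodic orbit. We denote by $\cB(f)$ the
closure of the union of the basins of the sinks of $f$. For $Z\subset M$ we denote
by $Z^+$ the closure of $\bigcup_{n\geq0}f^n(Z)$. Here is our main result.

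\begin{theo}\label{t.generic}
There is a residual set $\cR\subset\Diff$ such that, for every $f\in\cR$ and every
point $x\in M$, one of the following holds:
\begin{itemize}
\item $x$ belongs to $\cB(f)$;
\item every ergodic measure supported in $\omega(x)$ is volume expanding.
\end{itemize}
Moreover, for every compact set $Z$ disjoint from $\cB(f)$, there is $N$ such that
all the non-atomic ergodic measures supported in $Z^+$ are $N$-volume expanding.
\end{theo}

The measures in this statement need not be related to the statistics of the orbit
of $x$: the orbit may approach their supports with zero frequency.
Theorem~\ref{t.generic} follows from a perturbation result which requires no
genericity.

\begin{theo}\label{t.capture}
For every $f\in\Diff$ and every neighborhood $\cU$ of $f$, there is $N$ with the
following property. Let $Z$ be a compact set, let $\mu$ be a non-atomic ergodic
measure supported in $Z^+$ which is not $N$-volume expanding, and let
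$\varepsilon>0$. Then there is $g\in\cU$ having a sink $O$ such that:
\begin{itemize}
\item the Hausdorff distance between $O$ and $\supp\mu$ is less than $\varepsilon$;
\item if $Z$ is disjoint from $\supp\mu$, then the basin of $O$ meets $Z$.
\end{itemize}
\end{theo}

The first item alone is a known consequence of Ma\~n\'e's ergodic closing lemma
\cite{M} and of \cite{BGV}. The new part is the second one. For $Z=\{x\}$, it says
that the $g$-orbit of $x$ converges to the sink.

\subsection{Limit sets of generic points}

The boundary of the union of the basins is nowhere dense. Thus
Theorem~\ref{t.generic} describes the orbits of generic points.

\begin{coro}\label{c.points}
For a $C^1$-generic diffeomorphism $f$ and a generic point $x\in M$, either
$\omega(x)$ is a sink, or it is a quasi-attractor and there is $N$ such that all
its ergodic measures are $N$-volume expanding. In the second case:
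\begin{itemize}
\item every ergodic measure on $\omega(x)$ has a Lyapunov exponent at least $1/(Nd)$;
\item over every minimal subset of $\omega(x)$, the last bundle of the finest
dominated splitting is uniformly volume expanding.
\end{itemize}
\end{coro}

By \cite{BLY,BS}, one cannot replace ``quasi-attractor'' by ``attractor'' in this
statement. On the other hand, the second kind of example never attracts generic orbits.

\begin{coro}\label{c.cantor}
For a $C^1$-generic diffeomorphism, the union of the basins of all the totally
disconnected quasi-attractors other than sinks is nowhere dense. Hence the
$\omega$-limit set of a generic point is a sink or contains a non-trivial continuum.
\end{coro}

We do not solve the whole problem of \cite{BLY}. Our dominated splittings live on
the supports of measures, and we do not control the orbits which go from one
support to another. The following remains open.

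\begin{ques}
For generic $f$ and $x$, is $\omega(x)$ always a homoclinic class? If it is not a
sink, does it at least carry a global dominated splitting with a volume expanding
last bundle?
\end{ques}

Let us describe the proof of Theorem~\ref{t.capture}. We first close a
$\mu$-typical orbit, by a perturbation supported in balls which are much smaller
than the distances between the points of the new periodic orbit $O$. An orbit
starting in $Z$ is not modified until it enters one of these balls, and at that
moment it is near a single point of $O$. Its position relative to $O$ is then
governed by the linear dynamics along $\mu$. The lack of domination lets us steer
it towards $O$, by jumps which are small compared with the distance to $O$. Two
applications of the connecting lemma remove these jumps without touching $O$.

\medskip

{\bf Organization of this paper}
In Section~\ref{s.tools} we recall the known perturbation results that we use.
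In Section~\ref{s.closing} we prove the closing lemma with control of the
distances. Section~\ref{s.linear} deals with the linear dynamics. In
Section~\ref{s.capture} we prove Theorem~\ref{t.capture}, and in
Section~\ref{s.generic} we deduce Theorem~\ref{t.generic} and its corollaries.

\section{Perturbation tools}\label{s.tools}

Until the end of Section~\ref{s.capture} we fix $f\in\Diff$, and we write
$z_n=f^n(z)$. We fix $L\geq2$ such that $f^{\pm1}$ are $L/2$-Lipschitz. All the
neighborhoods of $f$ below are taken so small that their elements, and the inverses
of these, are $L$-Lipschitz. Tangent spaces at nearby points are identified by
parallel transport.

The first lemma is elementary. The second one is Franks' lemma \cite{Fr}.

\begin{lemm}\label{l.push}
For every neighborhood $\cU$ of $f$ there are a neighborhood $\cU'\subset\cU$ of
$f$ and $\eta\in(0,1)$ with the following property. Let $g\in\cU'$, let
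$B(y_i,r_i)$ be finitely many disjoint balls with $r_i\leq\eta$, and let
$d(y'_i,y_i)\leq\eta r_i$. Then there is a diffeomorphism $h$, supported in these
balls, such that $h(y_i')=y_i$ and $h\circ g\in\cU$.
\end{lemm}

\begin{lemm}\label{l.franks}
For every neighborhood $\cU$ of $f$ there are a neighborhood $\cU'\subset\cU$ of
$f$ and $\eta>0$ with the following property. Let $O$ be a periodic orbit of
$g\in\cU'$. Then every $\eta$-perturbation of $Dg$ along $O$ is the derivative of
some $g'\in\cU$ which coincides with $g$ on $O$ and outside an arbitrarily small
neighborhood of $O$.
\end{lemm}

We use Hayashi's connecting lemma \cite{Ha} in the uniform form due to Wen \cite{W}.

\begin{lemm}\label{l.wen}
For every neighborhood $\cU$ of $f$ there are a neighborhood $\cU'\subset\cU$ of
$f$, an integer $m\geq1$ and numbers $R>1$, $r_0>0$ with the following property.
Let $g\in\cU'$, $y\in M$ and $0<r\leq r_0$. Assume that the sets $g^i(B(y,Rr))$,
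$0\leq i\leq m$, are pairwise disjoint, and let $T$ be their union. Let
$p,q\notin T$ be such that the forward orbit of $p$ and the backward orbit of $q$
both meet $B(y,r)$. Then there is $g'\in\cU$, equal to $g$ outside $T$, such that
$q$ is in the forward $g'$-orbit of $p$.
\end{lemm}

Finally we recall the dichotomy of Bonatti, Gourmelon and Vivier \cite{BGV}.

\begin{lemm}\label{l.bgv}
For every $\eta>0$ there is $N_0$ with the following property. Consider a periodic
linear cocycle of dimension at most $d$ and period at least $N_0$, whose maps and
their inverses have norm at most $L$. Then either it has a non-trivial
$N_0$-dominated splitting, or it has an $\eta$-perturbation whose eigenvalues at
the period all have the same modulus.
\end{lemm}

We also use the elementary properties of dominated splittings: uniqueness for given
dimensions, continuity, extension to closures and limits, and the lower bound on
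the angle in terms of $N$ and $L$. See \cite[Appendix B]{BDV}.

\section{An ergodic closing lemma with large gaps}\label{s.closing}

For a point $o$ of a periodic orbit $O$ we put $\gap(o)=d(o,O\setminus\{o\})$. The
aim of this section is to prove the following refinement of the ergodic closing
lemma. The important item is the third one. The idea of comparing the closing error
with the gap comes from ergodic optimization, see \cite{Co,HLMXZ}.

\begin{prop}\label{p.closing}
Let $\mu$ be a non-atomic ergodic measure and $G$ a set with $\mu(G)>0$. Let $\cU$
be a neighborhood of $f$, and let $\chi,\varepsilon>0$ and $K\geq1$. Then there are
a point $z\in\supp\mu$, a diffeomorphism $g=h\circ f\in\cU$ with a periodic orbit
$(o_n)_{n\in\ZZ}$ of period $j>1/\varepsilon$, an integer $0<H<j/2$, a set of
integers $I\subset[-H,H]$ and radii $0<r_n<\varepsilon$ $(n\in I)$, such that:
\begin{enumerate}
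\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $d(o_n,z_n)<\varepsilon$ for $-H\leq n\leq j+H$. The set
$\{z_0,\dots,z_{j-1}\}$ is $\varepsilon$-dense in $\supp\mu$, and the
equidistribution on it is $\varepsilon$-close to $\mu$ (for a fixed weak-$*$ distance).
\item $h$ is supported in the disjoint open balls $B(o_n,r_n)$, $n\in I$. One of
these balls meets $\supp\mu$, and $z_n\in G$ for every $n\in I$.
\item $\gap(o_{n+a})\geq Kr_ne^{-\chi a}$ for every $n\in I$ and $0\leq a\leq j$.
\end{enumerate}
\end{prop}

\subsection{Spreading a displacement over many iterates}

The next lemma plays the role of Pugh's algebraic lemma \cite{Pu}. The norm is
found by a variational argument of the kind used for Forster's isotropic
position \cite{Fo}.

\begin{lemm}\label{l.spread}
Let $A_i\colon V\to V_i$, $1\leq i\leq p$, be isomorphisms from a vector space $V$
of dimension $k\geq 1$ to Euclidean spaces. Then there are a Euclidean norm
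$\|\cdot\|_*$ on $V$ and operators $P_i$ on $V$, self-adjoint and positive for this
norm, such that $\sum_iP_i=\mathrm{Id}$ and
$$|A_iP_iv|\leq\frac kp\,m_i\,\|v\|_*,\qquad\mbox{where } m_i=\min_{\|u\|_*=1}|A_iu|.$$
\end{lemm}

\begin{proof}
Given a Euclidean norm on $V$, put $S_i=(A_i^*A_i)^{-1}$. If we replace the scalar
product by $\langle X\cdot,\cdot\rangle$, where $X$ is positive definite, then
$\tr S_i$ is replaced by $\tr(S_iX)$. The function $\sum_i\log\tr(S_iX)$ is proper
and bounded below on $\{\det X=1\}$. Hence we can choose the norm so that its
minimum is attained at $X=\mathrm{Id}$.

Differentiating along $X=e^{tY}$ gives $\sum_i\tr(S_iY)/\tr S_i=0$ for every
self-adjoint traceless $Y$. So $\sum_iS_i/\tr S_i$ is a multiple of the identity,
and its trace is $p$. Put $P_i=\frac kp\,S_i/\tr S_i$. The inequality follows from
$\|A_iS_i\|=m_i^{-1}$ and $\tr S_i\geq m_i^{-2}$.
\end{proof}

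Note that the conclusion is unchanged if the norm is multiplied by a constant.

\subsection{Selection of a return}

For a non-periodic point $z$ and $J\geq1$, put
$$\rho_J(z)=\min_{1\leq k\leq J}d(z,z_k).$$
We first show that, with a definite probability, this distance does not decrease
quickly along the orbit.

\begin{lemm}\label{l.pliss}
Let $\beta=\chi/(\chi+\log L)$. For every $J$, the set
$$\Pi_J=\{z\mid\rho_J(z_n)\geq e^{-\chi n}\rho_J(z)\mbox{ for every }n\geq0\}$$
has $\mu$-measure at least $\beta$.
\end{lemm}

\begin{proof}
The function $\log\rho_J\circ f-\log\rho_J$ is bounded by $\log L$ in absolute
value. It is a measurable coboundary, so its integral vanishes, by the theorems of
Birkhoff and Poincar\'e. Let $\varphi$ be this function plus $\chi$. The complement
of $\Pi_J$ is the set where some Birkhoff sum of $\varphi$ is negative. By the
maximal ergodic theorem, the integral of $\varphi$ over this complement is
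non-positive. Hence $\chi\leq\int_{\Pi_J}\varphi\,d\mu\leq(\chi+\log L)\mu(\Pi_J)$.
\end{proof}

We also need room to move the returning point without meeting earlier returns. Let
$d'$ be the distance of a continuous Riemannian metric on $M$, and let $\rho'_J$ be
defined as $\rho_J$, using $d'$. There is $s_0>0$, depending on the metric, such
that for $s\leq s_0$ a $d'$-ball of radius $6s$ contains at most $D=20^d$ points at
mutual distances at least $s$.

Given an even integer $Q$, we say that $z$ has a \emph{free return} (for $J$ and
$Q$) if there are $1\leq j\leq J$ and $R\in[1,2-1/Q]$ such that, with $\rho=\rho'_J(z)$,
\begin{equation}\label{e.free}
d'(z,z_j)\leq R\rho\quad\mbox{and}\quad d'(z,z_k)>(R+1/Q)\rho\ \mbox{ for } 0<k<j.
\end{equation}
It is essential that the bound in the next lemma does not depend on the metric.

\begin{lemm}\label{l.count}
Let $Q>2D$. For every $J$, the set $X$ of non-periodic points which satisfy
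$\rho'_J\leq s_0$ and have no free return verifies
$$\mu(X)\leq\frac{2D\,(1+\log_2(3Q))}{Q/2-D}.$$
\end{lemm}

\begin{proof}
Let $y\in X$ and $\rho=\rho'_J(y)$. For $0\leq k\leq Q$, let $j_k\leq J$ be the first
return time of $y$ to the closed ball of radius $(1+k/Q)\rho$ about $y$. Since $y$
has no free return, $j_k<j_{k-1}$ for every $k\geq1$. Thus
$$(1+(k-1)/Q)\rho<d'(y,f^{j_k}(y))\leq(1+k/Q)\rho.$$
Taking $k$ even, we get $Q/2$ points among $f(y),\dots,f^J(y)$ which are within
$2\rho$ of $y$ and at mutual distances larger than $\rho/Q$.

Now fix a non-periodic point $z$, and order the set $S=\{z_0,\dots,z_{2J-1}\}$
greedily: each new point is one of the farthest from the points already chosen.
Let $\ell(w)$ be the distance from $w\in S$ to the points chosen before it (it is
infinite for the first one). For every $s$, the points of $\{\ell>s\}$ are at mutual
distances larger than $s$, and every point of $S$ is within $s$ of one of them.

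Let $z_a\in X$ with $0\leq a<J$, and put $\rho_a=\rho'_J(z_a)$. We say that $a$
\emph{charges} $w\in S$ if
$$d'(z_a,w)\leq3\rho_a\quad\mbox{and}\quad\rho_a/(3Q)<\ell(w)\leq\rho_a.$$
The $Q/2$ points found above are within $\rho_a/(3Q)$ of distinct points of
$\{\ell>\rho_a/(3Q)\}$. At most $D$ of the latter satisfy $\ell>\rho_a$. Hence $a$
charges at least $Q/2-D$ points.

Conversely, fix $w$. If $a$ charges $w$, then $\rho_a\in[\ell(w),3Q\ell(w))$. This
range is covered by at most $1+\log_2(3Q)$ intervals of the form $[s,2s)$. If
$a<a'<J$, then $d'(z_a,z_{a'})\geq\rho_a$. Therefore the points $z_a$ which charge
$w$ and have $\rho_a\in[s,2s)$ are at mutual distances at least $s$, and they are
within $6s$ of $w$. There are at most $D$ of them.

Counting the charges in two ways, we obtain
$$(Q/2-D)\,\#\{0\leq a<J\mid z_a\in X\}\leq2J\,D\,(1+\log_2(3Q)).$$
We conclude by integrating with respect to $\mu$.
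\end{proof}

\subsection{Closing the orbit: proof of Proposition~\ref{p.closing}}

\subsubsection{Choice of the metric and of the return}

By decreasing $\chi$, we may assume that the negative Lyapunov exponents of $\mu$
are smaller than $-3\chi$. Let $E^s$ be the sum of the corresponding Oseledets
spaces, and $E^{cu}$ the sum of the others. If one of these bundles is zero, what
concerns it below is to be omitted.

Let $\beta$ be as in Lemma~\ref{l.pliss}, and fix $Q$ such that the bound in
Lemma~\ref{l.count} is less than $\beta/2$. For $C\geq1$, let $\Gamma$ be the set of
regular points $y\in\supp\mu$ such that for every $n\geq0$
\begin{gather}
\|Df^n|_{E^s(y)}\|\leq Ce^{-2\chi n},\qquad
\mm(Df^{-n}|_{E^s(y)})\geq C^{-1}e^{2\chi n},\label{e.stable}\\
\mm(Df^n|_{E^{cu}(y)})\geq C^{-1}e^{-\chi n/2},\qquad
\sin\angle(E^s,E^{cu})(f^n(y))\geq C^{-1}e^{-\chi n/2}.\label{e.cu}
\end{gather}
We fix $C$ so large that $\mu(\Gamma)>1-\beta/4$ and $\mu(\Gamma\cap G)>0$.

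Let $p$ be a large integer, to be fixed at the end. The positive constants
$c_0,c_1,c_2$ below depend only on $C,\chi,L,Q$. In particular
\emph{they do not depend on $p$}.

For almost every $z\in\Gamma$, let $I^-$ be the set of the $p$ largest negative
integers $n$ with $z_n\in\Gamma\cap G$. Let $H\geq p$ be the smallest integer with
$I^-\subset(-H,0)$ and $z_H\in G$. Put $I=I^-\cup\{H\}$. We apply
Lemma~\ref{l.spread} to the maps $Df^n|_{E^{cu}(z)}$, $n\in I^-$. We get a norm
$\|\cdot\|_*$, which can be chosen measurably in $z$, and operators $P_n$. We define
a Euclidean norm on $T_zM$ by $\|v\|^2=|v^s|^2+\|v^{cu}\|_*^2$, and we put
$$m_n=\min_{v\in E^{cu}(z),\ \|v\|=1}|Df^nv|,\qquad
\hat m_n=\min_{\|v\|=1}|Df^nv|\qquad(n\in\ZZ).$$
We normalize $\|\cdot\|_*$ so that $m_0=1$.

Let $n\in I^-$ and $n\leq n'\leq0$. By (\ref{e.cu}) at $z_n$ we have
$m_{n'}\geq C^{-1}e^{-\chi(n'-n)/2}m_n$. In particular
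\begin{equation}\label{e.mn}
m_n\leq Ce^{\chi|n|/2}.
\end{equation}
Together with (\ref{e.stable}) at $z$, this gives
$\mm(Df^{n'}|_{E^s(z)})\geq C^{-2}e^{-\chi(n'-n)/2}m_n$. Taking the angles into
account, we obtain, with $c_0=1/(2C^3)$,
\begin{equation}\label{e.hat}
\hat m_0\geq c_0,\qquad
\hat m_{n'}\geq c_0\,e^{-\chi(n'-n)}m_n\quad\mbox{for } n\in I^-,\ n\leq n'\leq0.
\end{equation}

By the theorems of Lusin and Egorov, there is a compact set $\Gamma_1\subset\Gamma$,
without periodic points and with $\mu(\Gamma_1)>1-\beta/2$, on which:
\begin{itemize}
\item the norm $\|\cdot\|$ is continuous and $H$ is bounded;
\item $\rho_J$ tends uniformly to $0$;
\item the forward orbit segments converge uniformly to $\mu$ in distribution, and
to $\supp\mu$ in the Hausdorff distance.
\end{itemize}
We extend $\|\cdot\|$ from $\Gamma_1$ to a continuous Riemannian metric on $M$, with
distance $d'$. By Lemmas~\ref{l.pliss} and~\ref{l.count}, for every large $J$ there
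is a point $z\in\Gamma_1\cap\Pi_J$ having a free return. Let $j,R,\rho$ be as in
(\ref{e.free}).

From now on $J$ is large compared with everything chosen before, including $p$. As
$J\to\infty$, we have $\rho\to0$ and $j\to\infty$. Moreover, for each fixed $A$, the
mutual distances of the points $z_n$, $|n|\leq A$, stay bounded away from $0$. Since
$z\in\Pi_J$ and $\hat m_0\geq c_0$, we have
\begin{equation}\label{e.pliss}
d(z_a,z_b)\geq\rho_J(z_a)\geq\tfrac12c_0\,\rho\,e^{-\chi a}\qquad\mbox{for } 0\leq a<b\leq j.
\end{equation}

\subsubsection{The pseudo-orbit and its gaps}

Let $v=\exp_z^{-1}(z_j)$, so that $\|v\|\leq(R+o(1))\rho\leq2\rho$. Put
$$w_n=v^s+\sum_{i\in I^-,\ i>n}P_iv^{cu}\quad(-H\leq n<H),\qquad w_H=0.$$
The $P_i$ are positive and their sum is the identity, so $\|w_n\|\leq\|v\|$. We define
$$o_n=f^n(\exp_zw_n)\quad(|n|\leq H),\qquad o_n=z_n\quad(H\leq n\leq j-H).$$
As $o_{-H}=z_{j-H}$, this extends to a $j$-periodic sequence. It satisfies item (1)
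for $J$ large.

We have $f(o_{n-1})=o_n$ unless $n\in I$ modulo $j$. Up to time $\pm H$, the iterates
of $f$ differ from their linear parts at $z$ by $o(\rho)$ on the vectors considered.
So Lemma~\ref{l.spread} and (\ref{e.stable}) give
\begin{equation}\label{e.jumps}
d(f(o_{n-1}),o_n)\leq\frac{3d}{p}\,m_n\rho\quad(n\in I^-),\qquad
d(f(o_{H-1}),o_H)\leq3Ce^{-2\chi H}\rho.
\end{equation}
In the same way,
\begin{equation}\label{e.near}
d(o_a,z_a)\leq3Ce^{-2\chi a}\rho\qquad(0\leq a\leq H).
\end{equation}

In the two claims below, $\gap(o_n)$ is the distance from $o_n$ to the points $o_b$
with $b\neq n$ modulo $j$. The claims show in particular that these points are distinct.

\begin{clai}\label{c.window}
For $|n|\leq H$, we have $\gap(o_n)\geq\hat m_n\rho/(4Q)$.
\end{clai}

\begin{proof}
By (\ref{e.free}), the set $\{\exp_z(w_n+u)\mid\|u\|\leq\rho/(3Q)\}$ contains no
point $z_k$ with $0<k<j$. Its image by $f^n$ contains the ball of radius
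$\hat m_n\rho/(4Q)$ about $o_n$. Hence this ball contains no point
$z_b=f^n(z_{b-n})$ with $H<b<j-H$. The points $o_{n'}$ with $|n'|\leq H$ and
$n'\neq n$ are at a distance from $o_n$ which is bounded away from $0$.
\end{proof}

\begin{clai}\label{c.future}
There is $c_1>0$ such that $\gap(o_a)\geq c_1\rho\,e^{-\chi a}$ for $0\leq a\leq j+H$.
\end{clai}

\begin{proof}
Fix $a_0$ with $3Ce^{-\chi a_0}\leq c_0/4$. We may assume that $p\geq a_0$. For
$a\leq a_0$, we use Claim~\ref{c.window} and $\hat m_a\geq L^{-a_0}c_0$.

For $a_0<a\leq H$, the estimates (\ref{e.pliss}) and (\ref{e.near}) give
$d(o_a,z_b)\geq\frac14c_0\rho\,e^{-\chi a}$ whenever $H<b<j-H$. The other points are
at a distance bounded away from $0$.

Now fix $A$, depending on $p$ but not on $J$, such that
$e^{-\chi A}\leq\hat m_n/(4Q)$ for all $|n|\leq H$. Let $H<a<j-H$. The distance from
$o_a=z_a$ to the other points $z_b$ with $H<b<j-H$ is at least
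$\frac12c_0\rho\,e^{-\chi a}$, by (\ref{e.pliss}). Its distance to $o_n$, $|n|\leq H$,
is bounded away from $0$ if $a\leq A$, and is at least $\rho\,e^{-\chi a}$ if $a>A$,
by Claim~\ref{c.window}.

Finally, if $|a-j|\leq H$, then $a>A$ and $o_a=o_{a-j}$, so that
Claim~\ref{c.window} applies directly.
\end{proof}

\subsubsection{End of the proof}

Let $n\in I^-$ and $0\leq a\leq j$. We use Claim~\ref{c.window} and (\ref{e.hat})
when $n+a\leq0$, and Claim~\ref{c.future} and (\ref{e.mn}) when $n+a\geq0$. For
$n=H$ we only use Claim~\ref{c.future}. We get a constant $c_2>0$ such that item (3)
holds with
$$r_n=c_2\,m_n\rho/K\quad(n\in I^-),\qquad r_H=c_2\,e^{-\chi H}\rho/K.$$
By (\ref{e.jumps}), for every $n\in I$,
$$\frac{d(f(o_{n-1}),o_n)}{r_n}\leq\frac{3K}{c_2}\,\max\Big(\frac dp,\ Ce^{-\chi p}\Big).$$
We fix $p$ so that the right-hand side is smaller than the constant $\eta$ given by
Lemma~\ref{l.push} for $\cU$, and then we take $J$ large. The balls $B(o_n,r_n)$ are
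then small and disjoint, and each contains only one point of the sequence.
Lemma~\ref{l.push} provides $h$ such that $(o_n)$ is an orbit of $g=h\circ f\in\cU$.

For $n=\min I$, the ball $B(o_n,r_n)$ contains $f(o_{n-1})=z_{j+n}$, which belongs
to $\supp\mu$. So item (2) holds, and Proposition~\ref{p.closing} is proved. \qed

\section{The linear dynamics along the measure}\label{s.linear}

In this section we draw two consequences from the absence of volume expansion. The
first is that every tangent vector can be made to decay. The second is that
periodic orbits close to the measure can be turned into sinks.

\subsection{Steering tangent vectors}

A \emph{$\theta$-path} over $z$ is a finite or infinite sequence of non-zero vectors
$v_n\in T_{z_n}M$, $n\geq0$, such that $|v_{n+1}-Df\,v_n|\leq\theta|Df\,v_n|$.
The following lemma is a version, for a single vector, of the interchange of
directions of Ma\~n\'e and Bochi--Viana \cite{BV}.

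\begin{lemm}\label{l.turn}
For every $\theta\in(0,1)$ there are $c>0$ and $n_0\geq1$ with the following
property. Let $n\geq n_0$ and let $v,w\in T_zM$ be unit vectors with
$|Df^nw|\geq e^{-cn}|Df^nv|$. Then there is a $\theta$-path which starts at $v$ and
ends, at time $n$, at a multiple of $Df^nw$.
\end{lemm}

\begin{proof}
Write $v_k=Df^kv$ and $w_k=Df^kw$. Suppose that for some $1\leq k\leq n$ the sine of
the angle between $v_k$ and $w_k$ is at most $\theta$. Then it suffices to project
$v_k$ orthogonally to the line of $w_k$ at that time.

Otherwise we have $|v_k+tw_k|\geq\theta t|w_k|$ for all $t>0$ and $1\leq k\leq n$.
Put $t_k=\theta L^{-2}(1+\theta^2)^{k-1}$ and
$$u_0=v,\qquad u_k=v_k+t_kw_k\quad(1\leq k<n),\qquad u_n=t_{n-1}w_n.$$
The first jump has size $t_1|w_1|\leq\theta|v_1|$. For $1\leq k<n-1$,
$$|u_{k+1}-Df\,u_k|=\theta^2t_k|w_{k+1}|\leq\theta|Df\,u_k|.$$
The last jump has size $|v_n|\leq e^{cn}|w_n|$. It is at most $\theta|Df\,u_{n-1}|$
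as soon as $e^{cn}\leq\theta^2t_{n-1}$. With $c=\frac12\log(1+\theta^2)$, this holds
for all large $n$.
\end{proof}

\begin{prop}\label{p.steer}
For every $\theta\in(0,1/2)$ there is $N$ with the following property. Let $\mu$ be
an ergodic measure which is not $N$-volume expanding. Then there are $\sigma>0$,
$C\geq1$ and a set $G$ with $\mu(G)>0$ such that, for $z\in G$, every non-zero
$v_0\in T_zM$ is the start of an infinite $2\theta$-path satisfying
\begin{equation}\label{e.profile}
C^{-1}e^{-5\sigma n/4}|v_0|\leq|v_n|\leq Ce^{-3\sigma n/4}|v_0|\qquad(n\geq0).
\end{equation}
\end{prop}

\begin{proof}
Let $c,n_0$ be given by Lemma~\ref{l.turn} for $\theta/2$, with $n_0$ increased so
that $e^{-cn_0}\leq1/2$. Choose $N\geq2/\theta$ so large that every invariant
splitting which satisfies the domination inequality for the single time $n=n_0$ is
$N$-dominated.

Let $\lambda_1>\dots>\lambda_s$ be the Lyapunov exponents of $\mu$ and
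$E_1,\dots,E_s$ its Oseledets spaces. Applying the hypothesis to the trivial
splitting, we see that some exponent is smaller than $\theta/2$. Let $\lambda_k$ be
the first one. For $i\leq k$, put $F_i=E_1\oplus\dots\oplus E_i$ and
$F'_i=E_{i+1}\oplus\dots\oplus E_s$. For $i<k$, the set
$$Y_i=\big\{y\ \big|\ \|Df^{n_0}|_{F'_i(y)}\|>\tfrac12\,\mm(Df^{n_0}|_{F_i(y)})\big\}$$
has positive measure. Indeed, otherwise $F'_i\oplus F_i$ would extend to an
$N$-dominated splitting over $\supp\mu$, and $\mu$ would be $N$-volume expanding.

Let $z$ be a $\mu$-typical point and let $v\in T_zM$ have forward exponent
$\lambda_i$ with $i<k$. By Oseledets' theorem,
$\frac1n\log\mm(Df^n|_{F_i(z)})$ tends to $\lambda_i$. Hence, by Lemma~\ref{l.turn},
for every large $n$ the vector $v$ can be joined by a $\theta/2$-path to every line
of $F_i(z_n)$. We choose $n$ with $z_n\in Y_i$ and go to a least expanded line for
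$Df^{n_0}|_{F_i(z_n)}$. A second application of Lemma~\ref{l.turn} takes us into
$F'_i(z_{n+n_0})$.

Repeating this, we join any non-zero vector of $T_zM$ to a vector with exponent at
most $\lambda_k$. One more application of Lemma~\ref{l.turn} takes us into $E_k$,
after which we make no further jump. Thus every non-zero $v\in T_zM$ is the start of
a $\theta/2$-path $(u_n)$ with $\frac1n\log|u_n|\to\lambda_k$.

If we only change $u_0$, by a small amount, we still have a $\theta$-path. By
compactness, finitely many sequences $(u_n)_{n\geq1}$ serve for all the unit vectors
of $T_zM$. Put $v_n=e^{-\theta n}u_n$ and $\sigma=\theta-\lambda_k>0$. These are
$2\theta$-paths, and they satisfy (\ref{e.profile}) with a constant $C$ which depends
only on $z$. For each $C$, the set of points $z$ satisfying the conclusion is closed.
It has positive measure for $C$ large.
\end{proof}

\subsection{Making the eigenvalues contracting}

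The next lemma is essentially known (compare \cite{ABC2,BB}). We give a proof
because we need $N$ to be independent of the measure.

\begin{lemm}\label{l.sink}
For every $\eta>0$ there is $N$ with the following property. Let $\mu$ be an ergodic
measure which is not $N$-volume expanding, and let $\varepsilon>0$ be small enough.
Let $z\in\supp\mu$ and $j>1/\varepsilon$ be such that $d(z_0,z_j)<2\varepsilon$ and
$\{z_0,\dots,z_{j-1}\}$ is as in item (1) of Proposition~\ref{p.closing}. Identify
$T_{z_j}M$ with $T_{z_0}M$. Then the $j$-periodic cocycle $(Df(z_n))_{0\leq n<j}$ has
an $\eta$-perturbation whose eigenvalues at the period have modulus less than $1$.
\end{lemm}

\begin{proof}
Let $\eta'>0$ be small compared with $\eta/L^2$, and let $N_0$ be given by
Lemma~\ref{l.bgv} for $\eta'$. Start with $F_0=TM|_{\supp\mu}$. As long as it is
possible, choose a non-trivial $N_0$-dominated splitting
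$F_i=E_{i+1}\oplus F_{i+1}$. We end with a bundle $F=F_l$ which has no such splitting.
Put $E=E_1\oplus\dots\oplus E_l$.

Each $E_i$ is $N_0$-dominated by $F$, and the angle between $E_i$ and $F_i$ is
bounded below in terms of $N_0$ and $L$. Therefore $E\oplus F$ is $N$-dominated for
some $N\geq1/\eta'$ which depends only on $\eta'$, $L$ and $d$. By hypothesis,
$\int\log|\det(Df|_F)|\,d\mu<\eta'$. So, for $\varepsilon$ small,
$$|\det(Df^j|_{F(z)})|\leq e^{2\eta'j},\qquad
\|Df^j|_{E(z)}\|\leq\tfrac12\,\mm(Df^j|_{F(z)})\leq\tfrac12e^{2\eta'j}.$$

We compose the last map of the cocycle with an isomorphism close to the identity
which sends $E(z_j)$ to $E(z_0)$ and $F(z_j)$ to $F(z_0)$. For $\varepsilon$ small,
the resulting periodic cocycle has no non-trivial $N_0$-dominated splitting inside
$F$. Indeed, the orbit segments become dense in $\supp\mu$ as $\varepsilon\to0$, so
a limit of such splittings would be an $N_0$-dominated splitting of $F$ over $\supp\mu$.

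Lemma~\ref{l.bgv} gives an $\eta'$-perturbation on $F$ whose eigenvalues have a
common modulus. By the bound on the determinant, this modulus is at most
$e^{(2+L)\eta'j}$. We extend the perturbation by zero on the orthogonal complement
of $F$. This does not change the cocycle induced on $TM/F$, whose eigenvalues are
those on $E$. Finally we multiply all the maps by $e^{-(3+L)\eta'}$.
\end{proof}

\section{Capturing an orbit}\label{s.capture}

\subsection{Pseudo-orbits converging to a sink}

We show that a point can be connected to a sink, however small its basin is,
provided there is a pseudo-orbit whose jumps are small compared with the distance
to the sink.

\begin{prop}\label{p.relative}
For every neighborhood $\cU$ of $f$ there are a neighborhood $\cV\subset\cU$ of $f$
and $\tau>0$ with the following property. Let $O$ be a sink of $g\in\cV$. Let
$(y_n)_{n\geq0}$ be a sequence such that $\delta_n=d(y_n,O)$ belongs to $(0,\tau)$
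and tends to $0$. Assume that:
\begin{itemize}
\item $d(g(y_n),y_{n+1})\leq\tau\delta_n$ for every $n$;
\item the balls $B(y_n,\delta_n/2)$ are pairwise disjoint.
\end{itemize}
Let $x$ be a point outside these balls whose forward $g$-orbit contains $y_0$. Then
there is $g'\in\cU$, equal to $g$ near $O$, for which $x$ is in the basin of $O$.
\end{prop}

\begin{proof}
Write $B_n(\kappa)=B(y_n,\kappa\delta_n)$ and $\Lambda=4L^2$. If $\tau\leq1/(2L)$,
then $\delta_{n+1}\geq\delta_n/(2L)$, and therefore
\begin{equation}\label{e.balls}
g(B_n(\kappa))\subset B_{n+1}(\Lambda\kappa)\qquad\mbox{for every }\kappa\geq\tau.
\end{equation}
Lemma~\ref{l.wen} applied to $\cU$ gives $\cU_1,m_1,R_1$. Applied to $\cU_1$, it
gives $\cU_2,m_2,R_2$. Lemma~\ref{l.push} applied to $\cU_2$ gives $\cV$ and $\eta$.
We choose successively $\kappa_1$, $\kappa_2$ and $\tau$ such that
$$\Lambda^{m_1+1}R_1\kappa_1<1/2,\qquad
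\Lambda^{m_2}R_2\kappa_2<\kappa_1,\qquad 2L\tau\leq\eta\kappa_2.$$
We also require $\tau$ to be smaller than the two constants $r_0$.

For $A$ large, $y_A$ is in the basin of $O$. Its forward orbit visits
$\bigcup_{n\leq A}B_n(\kappa_1)$ finitely many times. Let $w$ be the last visit, and
let $b\leq A$ be such that $w\in B_b(\kappa_1)$. Next, let $x'$ be the first point of
the forward orbit of $x$ in $\bigcup_{n\leq b}B_n(\kappa_2)$, and let $a\leq b$ be
such that $x'\in B_a(\kappa_2)$.

\begin{clai}\label{c.first}
There is $g_2\in\cU_1$ such that the forward $g_2$-orbit of $x$ meets
$B_b(\kappa_1)$, and which coincides with $g$ outside the set
$$\Sigma=\bigcup_{n<b}B_n(\kappa_1)\ \cup\ \bigcup_{n\leq b}g^{-1}(B_n(\kappa_2)).$$
\end{clai}

\begin{proof}
If $b-a\leq m_2$, we take $g_2=g$ and use (\ref{e.balls}). Assume that $b-a>m_2$.
Lemma~\ref{l.push} gives $g_1=h\circ g\in\cU_2$, where $h$ is supported in the balls
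$B_n(\kappa_2)$ with $a<n\leq b$, such that $g_1(y_{n-1})=y_n$ for these $n$. By the
choice of $x'$, the forward $g_1$-orbit of $x$ still contains $x'$. The backward
$g_1$-orbit of $y_b$ contains $y_a$.

For $0\leq i\leq m_2$, the set $g_1^i(B_a(R_2\kappa_2))$ is contained in
$B_{a+i}(\kappa_1)$. So these sets are disjoint, and they contain neither $x$ nor
$y_b$. We apply Lemma~\ref{l.wen} to $g_1$, to the ball $B_a(\kappa_2)$ and to the
points $x$ and $y_b$.
\end{proof}

The set $\Sigma$ is disjoint from a neighborhood of $O$ and from the forward
$g$-orbit of $w$. By (\ref{e.balls}) it is also disjoint from the balls
$B_{b+i}(\Lambda^iR_1\kappa_1)$, $0\leq i\leq m_1$. Hence the sets
$g_2^i(B_b(R_1\kappa_1))$, $0\leq i\leq m_1$, are contained in the balls
$B_{b+i}(1/2)$. They are disjoint, and their union $T$ does not contain $x$ and is
at a positive distance from $O$.

Let $q$ be a forward iterate of $w$ whose forward orbit avoids $T$. We apply
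Lemma~\ref{l.wen} to $g_2$, to the ball $B_b(\kappa_1)$ and to the points $x$ and $q$.
We get $g'\in\cU$ for which the orbit of $x$ reaches $q$. The forward orbit of $q$ is
unchanged, so it converges to $O$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.capture}}

\begin{proof}[Proof of Theorem~\ref{t.capture}]
We first choose $N$. Let $\cV$ and $\tau<1$ be given by Proposition~\ref{p.relative}
for $\cU$. Put $\theta=\tau/(10L)$. Lemma~\ref{l.franks} gives a neighborhood
$\cV'\subset\cV$ and $\eta>0$. Let $N$ satisfy both Proposition~\ref{p.steer} for
$\theta$ and Lemma~\ref{l.sink} for $\eta/3$.

We may shrink $\cV$ before applying Lemma~\ref{l.franks}, and $\cV'$ afterwards. So
we can assume the following: if $g$ is sufficiently $C^0$-close to $f$ and $y$ is
sufficiently close to $y'$, then $\|Dg(y)-Df(y')\|$ is less than $\tau/4$ for
$g\in\cV$, and less than $\eta/3$ for $g\in\cV'$.

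\medskip
\noindent\emph{Creating the sink.}
Let $\mu$ and $Z$ be as in the statement. Proposition~\ref{p.steer} gives $\sigma$,
$C$ and $G$. We apply Proposition~\ref{p.closing} to $G$ and $\cV'$, with
$$\chi=\sigma/2,\qquad K=10C,$$
and with $\varepsilon$ as small as needed below. We get $g_0=h\circ f\in\cV'$ and a
periodic orbit $O=(o_n)$ of period $j$, which is close to $\supp\mu$ in the Hausdorff
distance. By Lemma~\ref{l.sink}, the derivative of $g_0$ along $O$ has an
$\eta$-perturbation with contracting eigenvalues. By Lemma~\ref{l.franks}, there is
$g_1\in\cV$ for which $O$ is a sink and which equals $g_0$ outside an arbitrarily
small neighborhood of $O$. This proves the first item.

\medskip
\noindent\emph{Arriving near the sink.}
Assume now that $Z$ is disjoint from $\supp\mu$. For $\varepsilon$ small, $Z$ is
disjoint from $O$ and from the balls $B(o_n,r_n)$, $n\in I$. One of these open balls
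meets $\supp\mu\subset Z^+$. Hence there is $x\in Z$ whose forward $f$-orbit meets
their union. Let $t\geq1$ be the first time at which this happens, and let
$B(o_n,r_n)$ be the ball which is met. The orbits of $x$ under $f$ and $g_0$ agree
before time $t$, and $h$ preserves each ball. So
$$y_0:=g_0^t(x)\in B(o_n,r_n).$$
As $x\notin O$, the points $x,g_0(x),\dots,g_0^t(x)$ are not in $O$. We choose $g_1$
equal to $g_0$ at these points. Then $y_0=g_1^t(x)$.

\medskip
\noindent\emph{Converging to the sink.}
For $0\leq a\leq j$, we identify $T_{o_{n+a}}M$ with $T_{z_{n+a}}M$. Put
$v_0=\exp_{o_n}^{-1}(y_0)$, so that $0<|v_0|<r_n$. Since $z_n\in G$, there is a
$2\theta$-path $v_0,\dots,v_j$ over $z_n$ satisfying (\ref{e.profile}). The vector
$v_j$ lies in $T_{o_{n+j}}M=T_{o_n}M$. So we can start a new path over $z_n$ from
$v_j$, and obtain $v_j,\dots,v_{2j}$. Continuing in this way, we define $v_a$ for all
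$a\geq0$. We put
$$y_a=\exp_{o_{n+a}}(v_a).$$

Let us check the hypotheses of Proposition~\ref{p.relative} for $g_1$. For $k\geq0$
and $0\leq a<j$, three applications of (\ref{e.profile}) give
\begin{equation}\label{e.turns}
\frac{|v_{(k+1)j+a}|}{|v_{kj+a}|}\leq C^3e^{\sigma a/2-3\sigma j/4}
\leq C^3e^{-\sigma j/4}\leq\frac1{10},
\end{equation}
because $j>1/\varepsilon$ is large. For $0\leq a<j$, item (3) of
Proposition~\ref{p.closing} gives
$$|v_a|\leq Cr_ne^{-3\sigma a/4}\leq\tfrac1{10}\gap(o_{n+a}).$$
By (\ref{e.turns}), the inequality $|v_a|\leq\frac1{10}\gap(o_{n+a})$ holds for all
$a\geq0$. Hence $\delta_a=d(y_a,O)$ is equal to $|v_a|$. It is at most $C\varepsilon$
and tends to $0$.

Consider two of the balls $B(y_a,\delta_a/2)$. If they are attached to different
points of $O$, they are disjoint by the inequality on the gaps. If they are attached
to the same point of $O$, they are disjoint by (\ref{e.turns}). All of them are close
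to $\supp\mu$, so they do not contain $x$.

Finally, $g_1(o_{n+a})=o_{n+a+1}$. Between $o_{n+a}$ and $y_a$, the derivative $Dg_1$
is within $\tau/4$ of the linear map used in the path at that step. Therefore, as
$\varepsilon\to0$,
$$d(g_1(y_a),y_{a+1})\leq\big(2\theta L+\tau/4+o(1)\big)|v_a|\leq\tau\delta_a.$$
Proposition~\ref{p.relative} now gives $g\in\cU$ for which $O$ is a sink whose basin
contains $x$.
\end{proof}

\section{Generic diffeomorphisms}\label{s.generic}

\subsection{Proof of Theorem~\ref{t.generic}}

Fix a countable basis of open sets of $M$. For $V$ in this basis, let $\cO_V$ be the
set of diffeomorphisms having a sink whose basin meets $V$. This set is open. Let
$\cR$ be the set of Kupka--Smale diffeomorphisms which are in the boundary of no
$\cO_V$. It is residual.

Let $f\in\cR$ and let $Z$ be a compact set disjoint from $\cB(f)$. Cover $Z$ by
finitely many elements of the basis which are disjoint from $\cB(f)$, and let $W$ be
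their union. By the definition of $\cR$, there is a neighborhood $\cU$ of $f$ such
that no $g\in\cU$ has a sink whose basin meets $W$. Let $N$ be given by
Theorem~\ref{t.capture} for $\cU$.

Suppose that a non-atomic ergodic measure $\mu$ on $Z^+$ is not $N$-volume expanding.
If $\supp\mu$ meets $Z$, Theorem~\ref{t.capture} gives $g\in\cU$ with a sink which
meets $W$. Otherwise it gives $g\in\cU$ with a sink whose basin meets $Z$. Both are
impossible. This proves the last assertion of the theorem.

For the alternative, take $Z=\{x\}$ with $x\notin\cB(f)$. It only remains to consider
the measure on a periodic orbit contained in $\omega(x)$. This orbit is hyperbolic,
and it is not a sink. So its unstable bundle is non-zero, and the measure is volume
expanding. \qed

\subsection{Proof of Corollary~\ref{c.points}}

For generic $f$ and $x$, the set $\omega(x)$ is a quasi-attractor \cite{MP,BC}, and
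$x$ is either in the basin of a sink or outside $\cB(f)$. In the second case,
Theorem~\ref{t.generic} gives an integer $N$ which works for the non-atomic ergodic
measures on $\omega(x)$.

Let $P\subset\omega(x)$ be a periodic orbit. It is not a sink, and its unstable
manifold is contained in the quasi-attractor $\omega(x)$. By \cite{BC}, $\omega(x)$ is
the homoclinic class of $P$, and this class is non-trivial. So $P$ belongs to a
horseshoe contained in $\omega(x)$. The measure on $P$ is a limit of non-atomic
ergodic Markov measures whose support is this horseshoe. Along a subsequence, their
$N$-dominated splittings have the same dimensions, so they coincide. Passing to the
limit, we see that the measure on $P$ is $N$-volume expanding.

The first item is now immediate. For the second one, let $K\subset\omega(x)$ be a
minimal set and let $F_K$ be the last bundle of its finest dominated splitting. Every
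ergodic measure $\mu$ on $K$ has support $K$, so its bundle $F$ contains $F_K$. By
domination, the mean of the exponents along $F_K$ is at least their mean along $F$.
Hence $\int\log|\det(Df|_{F_K})|\,d\mu\geq1/(Nd)$. As this holds for every ergodic
measure on $K$, the volume along $F_K$ is uniformly expanded. \qed

\subsection{Proof of Corollary~\ref{c.cantor}}

\begin{lemm}\label{l.cantor}
A totally disconnected quasi-attractor supports no volume expanding measure.
\end{lemm}

\begin{proof}
Suppose that $\mu$ is such a measure, with splitting $E\oplus F$, and put
$\gamma=\int\log|\det(Df|_F)|\,d\mu>0$. By \cite[Theorem 5.5]{HPS}, there are
$\delta>0$ and a continuous family of $C^1$-discs $W(y)$, $y\in\supp\mu$, tangent to
$F(y)$ at $y$, such that $f(W(y)\cap B(y,\delta))\subset W(f(y))$. We decrease
$\delta$ so that, on $W(y)\cap B(y,\delta)$, the Jacobian of $f|_{W(y)}$ is at least
$e^{-\gamma/2}|\det(Df|_{F(y)})|$.

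The quasi-attractor has an attracting neighborhood $U$ whose connected components
have diameter less than $\delta$. Let $z$ be a $\mu$-typical point, and let
$\Delta\subset W(z)\cap U$ be a small disc around $z$. For every $n\geq 0$, the set
$f^n(\Delta)$ is connected and contained in $U$, so it is contained in
$B(z_n,\delta)$. By induction it is contained in $W(z_n)$, and so its volume is
bounded. But by Birkhoff's theorem this volume grows with exponential rate at least
$\gamma/2$. This is a contradiction.
\end{proof}

Let $f\in\cR$, and suppose that $\omega(x)$ is contained in a totally disconnected
quasi-attractor which is not a sink. By Lemma~\ref{l.cantor} and
Theorem~\ref{t.generic}, $x$ belongs to $\cB(f)$. It is not in the basin of a sink.
So it lies in the boundary of the union of these basins, which is a nowhere dense
set. The second assertion follows because the $\omega$-limit set of a generic point
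is a quasi-attractor. \qed

\end{document}
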